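\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathbb A}
\newcommand{\cR}{\mathcal R}
\newcommand{\GMC}{\mathrm{GMC}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{The Fewest Terms in a Counterexample to the\\ Gaussian Moments Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Gaussian Moments Conjecture fails for the homogeneous cubic trinomial
\[
 P=W_1\bigl(Z_1^2+2Z_1T-2Z_2W_2\bigr),
\]
where $Z_1,Z_2$ are standard complex Gaussians with conjugates $W_1,W_2$, $T$ is a standard real Gaussian, and $Z_1,Z_2,T$ are independent. Neither the degree nor the number of terms can be lowered. We then find the least number of terms for every bound on the dimension. In natural complex coordinates, a counterexample with at most $k$ terms in at most $n$ variables exists if and only if $n\geq3$, $k\geq3$ and $n+k\geq8$. In particular, Long's five-term quartic is as sparse as possible in three variables. The lower bounds allow arbitrary degrees and complex coefficients. They rest on a valuation that is forced to exist when all moments vanish.
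\end{abstract}

\section{Introduction}

Let $\E$ denote expectation with respect to independent standard real Gaussians $X_1,\dots,X_n$. Call $P\in\C[x_1,\dots,x_n]$ \emph{null} if $\E(P^m)=0$ for all $m\geq1$. Call a null polynomial a \emph{counterexample} if some polynomial $Q$ has $\E(QP^m)\neq0$ for infinitely many $m$. The Gaussian Moments Conjecture $\GMC(n)$ of Derksen, van den Essen, and Zhao \cite{DVEZ} asserts that there is no counterexample in $n$ variables.

The \emph{natural coordinates} in dimension $n$ are
\[
 Z_j=\frac{X_{2j-1}+iX_{2j}}{\sqrt2},\qquad
 W_j=\frac{X_{2j-1}-iX_{2j}}{\sqrt2}\qquad(1\leq j\leq n/2),
\]
together with $T=X_n$ when $n$ is odd. We drop the index when there is one pair. Terms are counted in these coordinates, as in \cite{Long}.

Long \cite[Theorem~5.1]{Long} disproved $\GMC(n)$ for $n\geq3$ with the five-term quartic
\[
 P_{3,5}=(1+Z)\bigl(W-\tfrac12(2+Z)T^2\bigr),
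\]
and also gave a six-term cubic in four variables. Wilson \cite{Wilson} then proved $\GMC(2)$. So the least dimension is known, and we determine the least number of terms.

\begin{theorem}\label{thm:main}
There is a counterexample with at most $k$ terms in the natural coordinates of at most $n$ variables if and only if
\[
 \boxed{n\geq3,\qquad k\geq3,\qquad n+k\geq8.}
\]
For $n\geq4$ it can be taken of degree $3$, the least degree of any counterexample. For $n\geq5$ it can also be taken homogeneous.
\end{theorem}

The extremal cases are $P_{3,5}$ and
\[
 P_{4,4}=(1+Z_1)(W_1-Z_2W_2),\qquad
 P_{5,3}=W_1\bigl(Z_1^2+2Z_1T-2Z_2W_2\bigr).
\]
The polynomial $P_{4,4}$ is essentially Long's. After relabeling, it is his six-term cubic with two terms deleted, and it is also the polynomial he uses on $SU(2)$ in \cite{LongSU2}. The new results are the trinomial $P_{5,3}$ and the lower bounds. Section~\ref{sec:examples} verifies the examples. Given these and Wilson's theorem, Theorem~\ref{thm:main} follows from Lemma~\ref{lem:harmless}(a) and Propositions~\ref{prop:two}, \ref{prop:four} and~\ref{prop:three}. Section~\ref{sec:other} shows that the minimum drops to exactly two for $n\geq5$ if arbitrary linear coordinates are allowed.

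\medskip
\noindent\textbf{Origin of the methods.}
For binomials we isolate one term of a moment by a suitable prime. Such arguments go back to van den Essen, Wright, and Zhao \cite{VEWZ}, who treat the Factorial Conjecture in one variable and for sums of two monomials, and they underlie \cite{Wilson}. Proposition~\ref{prop:val} adapts the estimates of Kashiwara and Lichtin \cite{Kashiwara,Lichtin} for roots of $b$-functions. Its proof uses Deligne's logarithmic complexes \cite{Deligne} and the difference-equation viewpoint of Loeser and Sabbah \cite{LS}. Valuations subject to a bracket inequality like \eqref{eq:jac} occur in Poisson algebra \cite{HTWZ,GZ}. We also use the theorem of Duistermaat and van der Kallen \cite{DvK}: if all positive powers of a nonzero Laurent polynomial have zero constant term, then its Newton polytope omits the origin.

\section{Gaussian contractions}

Put $U_j=Z_jW_j$. For a polynomial $R$ we have
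\begin{equation}\label{eq:contr}
 \E\bigl(W^aR(Z)\bigr)=a!\,[z^a]R(z),\qquad
 \E(T^{2h})=(2h-1)!!=\frac{2^h\Gamma(h+\frac12)}{\Gamma(\frac12)}.
\end{equation}
The \emph{weight} of a monomial is the vector $(\deg_{Z_j}-\deg_{W_j})_j$. A monomial has positive expectation if it has weight zero and even degree in $T$. Otherwise its expectation is zero. For $P=\sum_ic_iM_i$, with distinct monomials $M_i$ and all $c_i\neq0$, multi-index notation gives
\begin{equation}\label{eq:expand}
 \frac{\E(P^m)}{m!}=\sum_{|u|=m}\frac{c^u}{u!}\,\E(M^u).
\end{equation}
We call $|u|$ the \emph{level} of $u$, and say that $u$ is \emph{active} if $\E(M^u)\neq0$. Two observations will be used repeatedly.
\begin{itemize}
\item[(N1)] A null polynomial has no positive level with exactly one active vector.
\item[(N2)] If $g$ is real-valued and $ag+b$ is null, with $a,b\in\C$, then $ag+b=0$. Indeed, it equals $a(g-\E g)$, and its second moment vanishes.
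\end{itemize}
Call $P\neq0$ \emph{balanced} if $M^u$ has weight zero for some $u$ whose entries are all positive.

\begin{lemma}\label{lem:balanced}
Every counterexample has a subsum that is a balanced counterexample.
\end{lemma}

\begin{proof}
If $P$ is not balanced, Stiemke's theorem of the alternative gives a linear form that is nonnegative on all weights of $P$ and positive on some. Write $P=P_0+P_+$ accordingly. Then $\E(P^m)=\E(P_0^m)$, and
\[
 \E(QP^m)=\sum_{j\leq j_0}\binom mj\E\bigl(QP_+^jP_0^{m-j}\bigr)
\]
with $j_0$ independent of $m$. So $P_0$ is a counterexample with fewer terms, and we can repeat.
\end{proof}

\begin{lemma}\label{lem:harmless}
There is no counterexample of either of the following kinds:
\begin{itemize}
\item[(a)] a polynomial of degree at most $2$;
\item[(b)] a polynomial $cW+\gamma(Z)T+\beta(Z)$.
\end{itemize}
\end{lemma}

\begin{proof}
We show that if $P$ is null, then the formal series $\E(Qe^{tP})$ is a polynomial in $t$.

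(a) Let $A$ be the Hessian of $P$. Completing the square gives $\E(e^{tP})=\det(I-tA)^{-1/2}e^{R(t)}$ with $R$ rational. It also shows that $\E(Qe^{tP})/\E(e^{tP})$ is a polynomial in $t$ and the entries of $(I-tA)^{-1}$. If $P$ is null, the logarithmic derivative of $\det(I-tA)$ is $2R'$, which has no residues. Hence the determinant is $1$, and the inverse matrix is polynomial.

(b) By \eqref{eq:contr}, $\E(W^je^{ctW}R(Z))=R^{(j)}(ct)$. After integrating out $T$, we find that $\E(Qe^{tP})$ is a polynomial in $t$ times $\exp\bigl(t\beta(ct)+\frac12t^2\gamma(ct)^2\bigr)=\E(e^{tP})$.
\end{proof}

\section{A three-term cubic in five variables}\label{sec:examples}

\begin{theorem}\label{thm:five}
Let $m\geq1$ and $j\geq0$. If $m+j$ is odd, then $\E(W_1^jP_{5,3}^m)=0$. If $m+j=2h$, then
\begin{equation}\label{eq:five}
 \E(W_1^jP_{5,3}^m)=m!\,\frac{(2h)!}{h!}\,2^{h-j}\binom{h-1}{j-1},
\end{equation}
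where the binomial coefficient is zero for $j=0$. Consequently,
\[
 \E(P_{5,3}^m)=0,\qquad \E\bigl((W_1+W_1^2)P_{5,3}^m\bigr)>0\qquad(m\geq1).
\]
\end{theorem}

\begin{proof}
Contracting the first pair gives
\[
 \E(W_1^jP_{5,3}^m)=(m+j)!\,m!\,[z^{m+j}t^m]\,\E\exp\bigl(t(z^2+2zT-2U_2)\bigr).
\]
The last expectation is
\[
 \frac{\exp(tz^2+2t^2z^2)}{1+2t}=\sum_{h\geq0}\frac{z^{2h}}{h!}\,t^h(1+2t)^{h-1}.
\]
Extracting the coefficient, with $m-h=h-j$, proves \eqref{eq:five}. The right side of \eqref{eq:five} is positive for $j=1$ and odd $m$, and for $j=2$ and even $m$.
\end{proof}

The model for this example is the null linear form $Z+2T-2W$. In its moments the pair $(Z,W)$ both matches exponents and supplies a factorial. In $P_{5,3}$ these two tasks belong to different pairs, so a multiplier can shift the matching without shifting the factorial.

For $P_{4,4}$, Long's computation \cite[Section~4]{Long} applies unchanged. For $R\in\C[z]$,
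\[
 \E\bigl(R(Z_1)P_{4,4}^m\bigr)=m!\sum_{a=0}^m(-1)^a[z^{m-a}]R(z)(1+z)^m
 =m!\,[z^m]R(z)(1+z)^{m-1}.
\]
Thus $P_{4,4}$ is null and $\E(Z_1P_{4,4}^m)=m!$.

\section{No counterexample with two terms}

\begin{proposition}\label{prop:two}
In every dimension, a counterexample has at least three terms.
\end{proposition}

\begin{proof}
Suppose that $P$ is balanced and null, with at most two terms. By (N1), its terms have weight zero. By (N2), we may take $P=M_1+xM_2$ with $x\notin\mathbb R$. Since $\E(P)=0$, both monomials have odd degree in $T$.

Regard $M_1,M_2$ as monomials in the $U_j$ and $T$, and delete every variable that has the same exponent in both. This changes each even moment by a positive factor. So for every even $m\geq2$, the number $x$ is a root of
\[
 S_m(X)=\sum_{u_1+u_2=m}t(u)X^{u_2},\qquad
 t(u)=\frac1{u_1!\,u_2!}\prod_i\varphi_i\bigl(L_i(u)\bigr).
\]
Here $L_i(u)=\alpha_iu_1+\beta_iu_2$ with $\alpha_i\neq\beta_i$, and $\varphi_i(L)$ is $L!$ for a variable $U_j$ and $(L-1)!!$ for $T$. The rational quadratic $S_2$ is irreducible, so it divides every $S_m$. By Gauss's lemma, for a large prime $p$ no $p$-integral rational multiple of $S_m$ reduces modulo $p$ to a nonzero monomial or to a nonzero polynomial of degree at most $1$.

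Suppose that one of the reduced monomials, say $M_1$, equals $1$. Then $T$ has been deleted, and $t(u)=g(u_2)/u_1!$, where $g(k)=\prod_i(\beta_ik)!/k!$ is an integer. For $m=p+1$ we get $m!\,S_m\equiv1+g(1)X\pmod p$, which is impossible.

Suppose next that one of them, say $M_1$, is a single variable $U_j$ absent from the other. Then $t(u)=g(u_2)$, so $S_4-S_2=X^3(g(3)+g(4)X)$. This makes $x$ real.

In the remaining cases, the polygon $\{u\geq0: L_i(u)\leq1\text{ for all }i\}$ lies in $[0,1]^2$. Since $\alpha_i\neq\beta_i$, the function $u_1+u_2$ has a unique maximizer $u^*$ on it. Choose a large prime $p$ such that $(p-1)u^*$ has even integer entries, and let $m$ be its level. Then $t((p-1)u^*)$ is a $p$-adic unit. Every other $u$ of level $m$ has $L_i(u)\geq p$ for some $i$. We claim that $p\mid t(u)$, which gives the final contradiction.

If some variable occurs in both monomials, then $m<p$ and the claim is immediate. Otherwise $T$ has been deleted and $t(u)=g_1(u_1)g_2(u_2)$, where $g_1(k)=\prod_i(\alpha_ik)!/k!$ and $g_2$ is defined likewise. Since $\sum\alpha_i\geq2$, the number $g_1(k)$ is an integer multiple of $k!$. It is therefore divisible by $p$ whenever some $\alpha_ik\geq p$, whether or not $k\geq p$. The same holds for $g_2$.
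\end{proof}

\section{A valuation forced by vanishing moments}\label{sec:val}

Put $q=x_1^2+\dots+x_n^2$, and let $J$ denote the Jacobian determinant.

\begin{proposition}\label{prop:val}
If $P\neq0$ is null, then $\C(x_1,\dots,x_n)$ has a discrete valuation $v$, trivial on $\C$, such that $v(P)>0$, $v(q)\geq0$, and
\begin{equation}\label{eq:jac}
 v\bigl(J(f_1,\dots,f_n)\bigr)\geq v(f_1)+\dots+v(f_n)
\end{equation}
for all nonzero rational functions $f_1,\dots,f_n$.
\end{proposition}

\begin{proof}
By resolution of singularities, there is a birational morphism $\pi:Y\to\mathbb P^n$, with $Y$ smooth and projective, that has the following properties. It is an isomorphism over $\A^n\setminus\{P=0\}$. The complement of this open set in $Y$ is a simple normal crossing divisor $D=\sum D_j$. The function $q$ extends to a morphism $Y\to\mathbb P^1$.

Let $v_j$ be the order along $D_j$. Put $\alpha_j=1+v_j(dx)$, where $dx=dx_1\wedge\dots\wedge dx_n$. The form $\bigwedge_i df_i/f_i$ has at most a simple pole along $D_j$, so $v_j$ satisfies \eqref{eq:jac} if $\alpha_j\leq0$. We may therefore assume, for a contradiction, that
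\begin{equation}\label{eq:assume}
 v_j(P)>0\ \text{ and }\ v_j(q)\geq0\quad\Longrightarrow\quad\alpha_j>0.
\end{equation}
We shall derive a recurrence expressing the moment of order zero through the higher moments.

\smallskip\noindent\emph{Step 1: logarithmic complexes.}
Let $\cR$ be the ring of rational functions in $s$ with no pole at $0,1,2,\dots$. It is a principal ideal domain. Let $B$ be the polar divisor of $q$. For a divisor $G=\sum g_jD_j$, consider the complex
\[
 K(G)=\Omega_Y^\bullet(\log D)(G)(*B)\otimes_\C\cR,\qquad
 \nabla=d+s\,\frac{dP}P-\frac{dq}2,
\]
where $*B$ allows poles of any order along $B$.

The hypercohomology of $K(G)$ is finitely generated over $\cR$. Indeed, $K(G)$ is the union of the subcomplexes $K_k$ with $K_k^i=\Omega_Y^i(\log D)(G+(k+i)B)\otimes\cR$. On $K_{k+1}/K_k$ the differential is exterior multiplication by $-dq/2$. This section of $\Omega^1_Y(\log D)(B)$ vanishes nowhere on $B$, so the quotient is acyclic. Thus $K(G)$ is quasi-isomorphic to $K_0$, whose terms are coherent sheaves tensored with $\cR$.

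If $D_j\subset B$, then $K(G-D_j)=K(G)$. Otherwise, the inclusion $K(G-D_j)\to K(G)$ is a quasi-isomorphism provided that $sv_j(P)-g_j$ is a unit of $\cR$. To see this, take local coordinates adapted to $D$, with $D_j=\{y=0\}$, and let $\iota$ be contraction with $y\,\partial/\partial y$. On the quotient complex, $\nabla\iota+\iota\nabla$ is multiplication by $sv_j(P)-g_j$.

\smallskip\noindent\emph{Step 2: a recurrence.}
Take $g_j=-\alpha_j$ if $v_j(P)\geq0$, and $g_j=|\alpha_j|$ otherwise. Write $\operatorname{div}P=D^+-D^-$ with $D^\pm$ effective and without common component, and put $K=\bigcup_{k\geq0}K(G+kD^-)$. By Step~1 and \eqref{eq:assume}, the inclusions
\[
 K(G)\subset K,\qquad PK=\bigcup_{k\geq0}K(G-D^++kD^-)\subset K
\]
are quasi-isomorphisms. Indeed, each scalar that occurs is either positive for all $s\geq0$ or negative for all $s\geq0$. Hence $\Lambda=\mathbb H^n(Y,K)$ is finitely generated. It contains the classes $\omega_k=[P^kdx]$ for $k\geq0$.

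For an $\cR$-module $M$, let $M^\sigma$ be its base change along the flat map $\cR\to\cR$, $s\mapsto s+1$. Multiplication by $P$ identifies $K^\sigma$ with $PK$. We obtain an isomorphism $\Lambda^\sigma\to\Lambda$ sending $1\otimes\omega_k$ to $\omega_{k+1}$. Put $L_i=\sum_{k\geq i}\cR\omega_k$. Then
\[
 L_1\cong L_0^\sigma,\qquad \Lambda/L_1\cong(\Lambda/L_0)^\sigma.
\]
By the first isomorphism, $L_0/L_1$ is torsion. So the torsion submodule of $\Lambda/L_1$ is an extension of that of $\Lambda/L_0$ by $L_0/L_1$. But base change sends $\cR/(s-m)^a$ to $\cR/(s+1-m)^a$, and so cannot increase the length of the torsion. By the second isomorphism, $L_0=L_1$. Thus there is a finite relation
\[
 \omega_0=\sum_{k\geq1}r_k(s)\,\omega_k,\qquad r_k\in\cR.
\]

\smallskip\noindent\emph{Step 3: evaluation at $s=0$.}
Every $D_j$ that meets $Y_0=\pi^{-1}(\A^n)$ has $v_j(P)>0$ and $\alpha_j\geq1$. Hence $K|_{Y_0}$ consists of regular forms. Put $g=1-\sum_kr_k(0)P^k$. Setting $s=0$ shows that $\pi^*(g\,dx)$ has zero class in $\mathbb H^n(Y_0,(\Omega^\bullet,d-dq/2))$.

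For a proper birational morphism of smooth varieties, the trace map and the projection formula \cite[Sections~1.7 and~2.7]{HTT} give a push-forward on de Rham cohomology with coefficients in a flat connection. It sends $[\pi^*\eta]$ to $[\eta]$ for every top-degree form $\eta$. Therefore $g\,dx=d\zeta-\frac12dq\wedge\zeta$ for a polynomial form $\zeta$ on $\A^n$. Integration by parts gives $\E(g)=0$. Since $P$ is null, however, $\E(g)=1$.
\end{proof}

From now until the end of Section~\ref{sec:three}, let $n\in\{3,4\}$, let $P$ be balanced and null, and let $v$ be as above. We call $v(f)$ the \emph{value} of $f$. The polynomial $q$ has two terms: it is $2U+T^2$ or $2U_1+2U_2$. Put
\[
 S=\begin{cases}T&(n=3),\\U_1&(n=4),\end{cases}\qquad
 \theta=\max_{c\in\C}v(q-c),\qquad w=n-2-\theta.
\]
Thus $0\leq v(q)\leq\theta$. The functions $q$, $S$ and the $Z_j$ are birational coordinates. In these coordinates put $\partial=\partial/\partial S$ and $H_j=Z_j\,\partial/\partial Z_j$. The operator $H_j$ multiplies a monomial by the $j$th entry of its weight.

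\begin{lemma}\label{lem:ops}
After a positive rescaling of $v$, we have $v(U_j)=-2$, and $v(T)=-1$ if $n=3$. Moreover, $w\geq0$ and
\begin{equation}\label{eq:ops}
 v(H_jf)\geq v(f)-w,\qquad v(\partial f)\geq v(f)+\theta.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that both terms of $q$ have nonnegative value. By \eqref{eq:jac}, the values of the natural coordinates have sum at most $0$. So every $U_j$, and $T$ if present, has value $0$. Then \eqref{eq:jac} shows that the Euler operators of the natural coordinates do not decrease values. Each term of $P$ is obtained from $P$ by a polynomial in these operators, so each term has positive value. This is impossible, because $P$ is balanced and monomials of weight zero have value $0$.

Since $v(q)\geq0$, the two terms of $q$ have the same negative value, which we normalize to $-2$. Now $dx$ is a constant times $dq\wedge dS\wedge\bigwedge_jdZ_j/Z_j$. Choose $c$ with $v(q-c)=\theta$. Apply \eqref{eq:jac} to the functions $q-c,S,Z_1,\dots$, with $f$ in place of $Z_j$ or of $S$. This gives \eqref{eq:ops}, and the choice $f=S$ gives $w\geq0$.
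\end{proof}

Suppose that the weights of $P$ span a line. Write them as $\kappa p$, with $p$ a primitive vector, and call the integer $\kappa$ the weight. An integer combination $H$ of the $H_j$ acts on these monomials by $\kappa$. By Lemma~\ref{lem:ops}, there is a constant $\lambda$ such that
\begin{equation}\label{eq:value}
 v(M)=-\deg M+\lambda\kappa.
\end{equation}
Choose the sign of $p$ so that $\lambda\geq0$. By interchanging some $Z_j$ with $W_j$, we may assume that $p$ has nonnegative entries. Let $-d$ be the least value of a term of $P$. A term of negative weight then has degree at most $d$.

\begin{lemma}\label{lem:components}
Suppose that the weights of $P$ span a line.
\begin{itemize}
\item[(a)] If $P$ has $k$ distinct weights, each weight component has value greater than $-(k-1)w$.
\item[(b)] If the terms have distinct weights and exactly $k$ of them have value $-d$, then $d<(k-1)w$.
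\end{itemize}
\end{lemma}

\begin{proof}
Apply to $P$ a polynomial in $H$ of degree $k-1$ that kills all but one of the $k$ weights in question. Then use \eqref{eq:ops} and $v(P)>0$.
\end{proof}

\begin{lemma}\label{lem:zero}
Let $g\neq0$ be a polynomial of weight zero with at most $7-n$ terms and $v(g)>0$. Then $g$ is a constant plus a multiple of a real-valued polynomial. If $n=3$ and $g$ has at most three terms, then $g$ has the form $aq+b$, $aq^2$ or $aq^2T$.
\end{lemma}

\begin{proof}
Write $g=\sum_{j\leq N}g_j(q)S^j$ with $g_N\neq0$. Applying $\partial^N$ gives $v(g_N)>N\theta$. Hence $\theta>0$, and $g_N$ has a root of multiplicity at least $N+1$. It follows that the top homogeneous part of $g$ is divisible by $q^{N+1}$.

A nonzero homogeneous polynomial of weight zero that is divisible by $q^i$ has at least $i+1$ terms. If it has exactly $i+1$, it is a multiple of a real-valued polynomial. Both facts follow from the Vandermonde equations for a root of multiplicity $i$ at $-1$ in the ratio of the two terms of $q$. This settles the case $N\geq5-n$, in which $g$ must equal its top part and have $7-n$ terms.

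In the remaining cases, $g$ is a combination of the polynomials $q^i$ and, if $n=3$, of the $q^iT$. These have distinct degrees and $i+1$ terms each. For $n=4$ we get $g=aq+b$ or $aq^2$. For $n=3$, the root condition on $g_N$ leaves $aq+b$, $aq^2+b$, $aq^3$, $aq^2T+b$ and $aq^3T$.
\end{proof}

\section{No three-term counterexample in four variables}

\begin{proposition}\label{prop:four}
A counterexample in $Z_1,W_1,Z_2,W_2$ has at least four terms.
\end{proposition}

\begin{proof}
Suppose that $P=\sum_{i=1}^3c_iM_i$ is balanced and null. If its weights span a plane, then (N1) fails. If they all vanish, Lemma~\ref{lem:zero} contradicts (N2). So they span a line, and both signs occur. No term has weight zero, since otherwise $\E(P)\neq0$.

Suppose first that $d<2$. A term of negative weight then has degree $1$, say it is $W_1$, and $v(Z_1)=-2-v(W_1)<0$. By their values, the other two terms are distinct powers of $Z_1$. The first active level contradicts (N1). Thus $d\geq2$.

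Suppose next that two terms have the same weight. Their sum is a constant times $M(m_1+xm_2)$, where $M$ is a monomial and $m_1,m_2$ are monomials in $U_1,U_2$. If $x$ is real, take twice an active level. The weight-zero part of that power of $P$ is a nonzero constant times a nonzero nonnegative polynomial, which is impossible. If $x$ is not real, the value of the sum is the smaller of the values of its terms, because $U_2/U_1$ has residue $-1$. Then Lemma~\ref{lem:components}(a) gives $d<2$, again a contradiction.

So the weights $\kappa_i$ are distinct. By Lemma~\ref{lem:components}(b), all three terms have value $-d$, and $d<4-2\theta$. Put $\eps=q/(2U_1)$, so that $1-\eps=-U_2/U_1$ and $v(\eps)=2+v(q)$. Write
\[
 M_i=(U_2/U_1)^{b_i}Z_1^{\kappa_ip_1}Z_2^{\kappa_ip_2}U_1^{N_i}.
\]
Equality of the values makes $N_i$ an affine function of $\kappa_i$. Hence
\[
 P=MF,\qquad F=\sum_iC_iy^{j_i}(1-\eps)^{b_i},
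\]
where $M$ and $y$ are Laurent monomials in $Z_1,Z_2,U_1$, with $v(M)=-d$ and $v(y)=0$. The $j_i$ are distinct integers depending affinely on $\kappa_i$.

Put $f=\sum_iC_iy^{j_i}$. We have $v(F)>d$ and $v(HF)>d-2+\theta\geq0$. So the residue of $y$ is a nonzero complex number and a double root of $f$. Multiply $y$ by a constant to make this root $1$. The vector $(C_i)$ then spans the annihilator of the affine functions of $\kappa_i$.

If $\sum C_ib_i=0$, then $b_i$ is affine in $\kappa_i$, so for active $u$ the number $\E(M^u)$ depends only on the level. All positive powers of $\sum c_iz^{\kappa_i}$ then have zero constant term, contrary to \cite{DvK}. Hence $\sum C_ib_i\neq0$.

This forces $d<3$. Indeed, if $d\geq3$, then $\theta<\frac12$ and $v(y-1)=v(Hf)>1+\theta$. It follows that $v(f)>2+2\theta\geq v(\eps)$, and so $v(F)=v(\eps)<3$, a contradiction.

A term of negative weight therefore has degree at most $2$. It either has weight $-1$ or is, say, $W_1^2$. If only weight $-1$ occurs, the first active level contradicts (N1). So $W_1^2$ occurs, and $W_1$ does not, because its value is $-d/2$. Each other term is $Z_1^\kappa$ times a monomial of some degree $b$ in $U_1,U_2$, where
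\[
 (\kappa+2)(4-d)=8-4b.
\]
Thus $b=0$ for one term and $b=1$ for the other. Since $4-d>1$, the latter has $\kappa=1$, and then the former has $\kappa=4$. As the $b_i$ are not all zero,
\[
 P=c_1W_1^2+c_2Z_1U_2+c_3Z_1^4.
\]
The double root gives $c_2^2=4c_1c_3$. Hence $\E(P^3)=12c_1c_2^2+72c_1^2c_3=120c_1^2c_3\neq0$.
\end{proof}

\section{No four-term counterexample in three variables}\label{sec:three}

\begin{proposition}\label{prop:three}
A counterexample in $Z,W,T$ has at least five terms.
\end{proposition}

\begin{proof}
Suppose that $P$ is a balanced counterexample with at most four terms. Lemma~\ref{lem:zero} and (N2) show that its weights are not all zero, so both signs occur. Our normalization gives
\[
 z:=v(Z)\geq-1,\qquad v(W)=-2-z\leq-1.
\]
Put $\eps=q/T^2$, so that $1-\eps=-2U/T^2$ and $v(\eps)=2+v(q)$.

\smallskip\noindent\emph{Step 1: two distinct weights.}
Write $P=Z^\kappa g_++W^{\kappa'}g_-$ with $g_\pm$ of weight zero. Lemma~\ref{lem:components}(a) gives $v(g_-)>\theta$. By Lemma~\ref{lem:zero}, $g_-$ is $aq^2$ or $aq^2T$, and so $g_+$ has one term. The moment of order $2(\kappa+\kappa')$ is a nonzero multiple of $\E(U^{2\kappa\kappa'}g_+^{2\kappa'}g_-^{2\kappa})$, which does not vanish.

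\smallskip\noindent\emph{Step 2: three distinct weights.}
Each component is $Z^\kappa g$ or $W^{|\kappa|}g$, where $g$ has weight zero and at most two terms. Its value exceeds $-2+2\theta$. Either $v(g)=-\deg g$, or $g$ is a multiple of a monomial times $T^{2i}-(-2U)^i$, in which case $v(g)=2+v(q)-\deg g$. In particular $v(g)\leq\theta$.

It follows that the only negative weight is $-1$ and that $v(W)>-2$, so $z<0$. For the negative component, $g$ is then a constant or $aq$. For the other components, $\deg g\leq1$ or $g\in\{aq,aqT\}$. By Lemma~\ref{lem:harmless}(b), a factor $q$ must occur. Thus
\[
 P=c_0q^{i_0}W+c_1q^{i_1}Z^{e_1-1}T^{a_1}+c_2q^{i_2}Z^{e_2-1}T^{a_2},
\]
where $1\leq e_1<e_2$, $a_1,a_2\in\{0,1\}$ and $i_0+i_1+i_2=1$.

Principle (N1) applies equally to these three summands. At levels $e_1$ and $2e_1$ it forces $a_1=1$, $a_2=0$ and $e_2=2e_1$. At level $m=2e_1N$, the active vectors are then $(m-2N+j,\,2N-2j,\,j)$ for $0\leq j\leq N$. The corresponding monomial $U^{m-2N+j}T^{2N-2j}$ has degree $2m-2N$, and its expectation divided by $u!$ is $2^{j-N}/(j!\,(N-j)!)$. Since radius and direction are independent, $\E(P^m)$ is a nonzero multiple of
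\[
 \E\bigl(q^{h_N}(1+xq^\sigma)^N\bigr),\qquad x=\frac{2c_0c_2}{c_1^2},\quad \sigma=i_0-2i_1+i_2\neq0,
\]
where $h_N$ is an integer for which the integrand is a polynomial. The case $N=1$ makes $x$ real, and then the case $N=2$ gives a contradiction.

\smallskip\noindent\emph{Step 3: the support when there are four weights.}
If $d<2$, the negative term is $W$ and $z<0$, so $P$ has the form excluded by Lemma~\ref{lem:harmless}(b). Thus $d\geq2$. By Lemma~\ref{lem:components}(b), all four terms have value $-d$, and
\begin{equation}\label{eq:d}
 2\leq d<3-3\theta.
\end{equation}
If $z=-1$, then $P$ is quadratic, which is also excluded. So $z>-1$.

The possible terms of negative weight are $W$, $WT$ and $W^2$. They have distinct values, so exactly one occurs. Write the other terms as $Z^{e_i-1}U^{b_i}T^{a_i}$, where
\[
 1\leq e_1<e_2<e_3,\qquad a_i+2b_i=d+z(e_i-1).
\]
If $W^2$ or $WT$ occurs, then $z<0$ by \eqref{eq:d}. The integers $a_i+2b_i$ are then $2,1,0$, and $z=-1/e$ for an integer $e\geq2$. For $W^2$ this gives $d=4-2/e\geq3$, which is impossible. For $WT$ it gives $e_i=ie$.

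If $W$ occurs, then $d=2+z$ with $0\leq z<1$. The active vectors of level $m$ correspond to the solutions of $\sum e_iu_i=m$ when $zm$ is even, and there are none otherwise. Put $e=e_1$. By (N1) at levels $e$ and $2e$, the integer $ze$ is odd and $2e\in\{e_2,e_3\}$. Let $e'$ be the remaining one of $e_2,e_3$. If $e\nmid e'$, the equation has exactly one solution at each of the levels $e'$ and $e'+e$. One of these levels is active, contrary to (N1). So $e\mid e'$.

After renumbering the terms, both cases take the form
\begin{equation}\label{eq:normal}
 P=\sum_{j\in\{0,1,2,\ell\}}c_jZ^{je-1}U^{b_j}T^{a_j},\qquad
 b_0=1,\quad a_j+2b_j=2+a_0+\rho j.
\end{equation}
Here $\ell\geq3$, $e\geq2$, $\rho=ze$ is odd, and $d=2+a_0+\rho/e$. Either $a_0=0$, or $a_0=1$ and $\ell=3$.

\smallskip\noindent\emph{Step 4: the coefficients.}
Write
\[
 P=cZ^{-1}T^{2+a_0}F,\qquad F=\sum_jC_jy^j(1-\eps)^{b_j},\qquad y=c'Z^eT^\rho,
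\]
with $C_0=1$, and put $f=\sum_jC_jy^j$. Then $v(y)=0$ and $v(H^iF)>d-i(1-\theta)$. Taking $i=0,1,2$ shows that the residue of $y$ is a triple root of $f$. Choose $c'$ so that this root is $1$. Then
\begin{equation}\label{eq:C}
 C_1=-\frac{2\ell}{\ell-1},\qquad C_2=\frac{\ell}{\ell-2},\qquad C_\ell=-\frac2{(\ell-1)(\ell-2)}.
\end{equation}
Put $\delta_j=b_j-1-j(b_1-1)$ and $\delta=\delta_2$. We claim that
\begin{equation}\label{eq:dichotomy}
 \delta_\ell=\binom\ell2\delta\qquad\text{or}\qquad d<\frac73.
\end{equation}
The first alternative is equivalent to $\sum C_jb_j=0$. Suppose that both alternatives fail. By \eqref{eq:d}, $\theta<\frac29$, so $2\leq v(\eps)<\frac73$. From $v(HF)>\frac43+\theta$ we get $2v(y-1)=v(Hf)>\frac43+\theta$. Therefore $v(f)=3v(y-1)>2+\theta\geq v(\eps)$. This gives $v(F)=v(\eps)<d$, a contradiction.

\smallskip\noindent\emph{Step 5: the moment of order $2e$.}
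Put $\nu=e-1+b_1$ and $A=(e-1)a_0+a_1$. Then
\begin{equation}\label{eq:nuA}
 2\nu+A=de\leq3e-1,\qquad\text{and hence}\qquad \nu\geq A-2.
\end{equation}
For even $N$, the active vectors of level $eN$ are those with $\sum ju_j=N$. Such a vector gives the monomial $U^{N\nu+\Delta}T^{NA-2\Delta}$, where $\Delta=\sum\delta_ju_j$. By \eqref{eq:contr} and \eqref{eq:expand}, the vanishing of $\E(P^{eN})$ reads
\begin{equation}\label{eq:momentN}
 \sum_u\frac{C^u}{u!}(-1)^\Delta R_N(\Delta)=0,\qquad
 R_N(k)=\frac{(N\nu+k)!\;\Gamma(\frac{NA+1}2-k)}{(N\nu)!\;\Gamma(\frac{NA+1}2)}.
\end{equation}
For $k\geq0$ we have
\[
 R_N(k)=\prod_{i=1}^k\frac{2(N\nu+i)}{NA+1-2i},
\]
and the denominators are odd.

When $N=2$ there are two summands. They show that $\delta$ is odd and that
\begin{equation}\label{eq:R2}
 R_2(\delta)=\frac{(2e-1)C_1^2}{2C_2}=\frac{2\ell(\ell-2)}{(\ell-1)^2}\,(2e-1).
\end{equation}
If $\delta<0$, then $R_2(\delta)=\prod_{i=1}^{|\delta|}(A+i-\frac12)/(2\nu+1-i)$. Here $2\nu+\delta=2e-1+b_2\geq2e-1$, and so $A-\delta\leq e$ by \eqref{eq:nuA}. Every factor is therefore less than $1$, contrary to \eqref{eq:R2}. Hence $\delta>0$.

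Taking $2$-adic orders in \eqref{eq:R2} gives
\begin{equation}\label{eq:twoadic}
 \delta+\ord_2\prod_{i=1}^\delta(2\nu+i)=1+\ord_2\bigl(\ell(\ell-2)\bigr)-2\ord_2(\ell-1).
\end{equation}
The right side is negative for odd $\ell$, so $\ell$ is even. In particular $a_0=0$ and $a_j=jA-2\delta_j$. The right side is now at least $4$, so $\delta\geq3$. Also $2^\delta$ divides $\ell(\ell-2)$, so $\ell\geq2^{\delta-1}$. Finally, \eqref{eq:R2} gives $R_2(\delta)<2(2\nu+1)$, that is,
\begin{equation}\label{eq:size}
 \prod_{i=2}^\delta(2\nu+i)<2\prod_{i=1}^\delta\bigl(A+\tfrac12-i\bigr).
\end{equation}

\smallskip\noindent\emph{Step 6: the moment of order $4e$.}
Take $N=4$ in \eqref{eq:momentN}, divide by the summand with $u_1=4$, and use \eqref{eq:R2}. The result is
\begin{equation}\label{eq:R4}
 1-6\gamma\xi_1+\tfrac32\gamma\xi_2+\Theta=0,
\end{equation}
where
\[
 \gamma=\frac{2e-1}{4e-3}>\frac12,\qquad
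 \xi_1=\frac{R_4(\delta)}{R_2(\delta)},\qquad
 \xi_2=\frac{R_4(2\delta)}{R_2(\delta)^2}.
\]
Here $\Theta=0$ if $\ell\geq6$, while for $\ell=4$,
\[
 \Theta=\frac{24\,C_4\,(-1)^{\delta_4}R_4(\delta_4)}{C_1^4\,(4e-3)(4e-2)(4e-1)}.
\]

If $\ell=4$, then \eqref{eq:twoadic} forces $\delta=3$ and $\nu$ even. The $2$-adic orders of $R_2(3)$, $R_4(3)$ and $R_4(6)$ are then $4$, $4$ and $10$. So the two middle terms of \eqref{eq:R4} have order $1$, and $\Theta$ must have order $0$. Now $\ord_2\Theta=\ord_2R_4(\delta_4)-10$, and $\ord_2R_4(k)$ is strictly increasing in $k$. Hence $\delta_4=6$. Since $C_4<0$, we conclude that $\Theta\leq0$ for every $\ell$.

We next show that
\begin{equation}\label{eq:Alarge}
 A\geq\delta^2+\delta-1.
\end{equation}
In the first case of \eqref{eq:dichotomy}, $\ell\neq4$, because $\delta_4$ would be $18$. So $\ell-1\geq\max(5,2^{\delta-1}-1)\geq\delta+1$, and $a_\ell\geq0$ gives $A\geq(\ell-1)\delta\geq\delta^2+\delta$. In the second case, $\nu\geq e-1\geq3\rho\geq3A-6$. Also $A\geq\delta\geq3$, because $a_2\geq0$. Hence $2\nu+i\geq5(A+\frac12-i)$ for $i\geq2$, and \eqref{eq:size} gives $2A-1>5^{\delta-1}$. This proves \eqref{eq:Alarge} in both cases.

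By \eqref{eq:nuA} and \eqref{eq:Alarge}, $\nu\geq\frac34\delta(\delta+1)$ and $4A+1-2\delta\geq4\delta^2$. Therefore
\[
 \xi_1=\prod_{i=1}^\delta\Bigl(1-\frac i{4\nu+2i}\Bigr)\Bigl(1-\frac{2i-1}{4A+1-2i}\Bigr)
 \geq1-\frac{\delta(\delta+1)}{8\nu}-\frac{\delta^2}{4A+1-2\delta}\geq\frac7{12}.
\]
By \eqref{eq:size}, $(2\nu)^{\delta-1}<2A^\delta\leq A^{2\delta-2}$, so $2\nu<A^2$. Thus $4\nu+2i\leq4A^2\leq(4A+2-4i)^2$ for $i\leq\delta$, and
\[
 \xi_2=\prod_{i=1}^\delta\frac{1-(4\nu+2i)^{-1}}{1-(4A+2-4i)^{-2}}\leq1.
\]
The left side of \eqref{eq:R4} is therefore at most $1-2\gamma<0$. This contradiction completes the proof.
\end{proof}

\section{A brief remark on other coordinates}\label{sec:other}

In the linear coordinates $W_1,Z_1,T'=Z_1+2T,Z_2,W_2$, the cubic $P_{5,3}$ is the binomial $W_1Z_1T'-2W_1Z_2W_2$. No choice of linear coordinates gives fewer terms.

\begin{proposition}
A product of linear forms is never a counterexample. Hence, for $n\geq5$, the least number of terms of a counterexample over all linear coordinate systems is exactly two.
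\end{proposition}

\begin{proof}
Let $P=\ell_1\cdots\ell_d$ be null, and put $C(t)=\E\bigl((\sum t_i\ell_i)^2\bigr)$. The moment $\E(P^{2j})$ is a nonzero multiple of the constant term of $\bigl(C(t)^d/(t_1\cdots t_d)^2\bigr)^j$. By \cite{DvK}, there are reals $w_i$ such that $d(w_a+w_b)>2\sum_i w_i$ whenever $\E(\ell_a\ell_b)\neq0$. After adding a common constant, we may assume that $\sum_i w_i<0$ and that $w_a+w_b\geq0$ for all such pairs.

In a Wick pairing for $\E(QP^m)$, all but at most $\deg Q$ of the linear factors of $P^m$ are paired among themselves. A nonzero pairing therefore requires $m\sum_i w_i\geq-\deg Q\cdot\max_i|w_i|$. This fails for large $m$.
\end{proof}

Two variants remain open. We have not determined the minimum over all linear coordinate systems for $n=3$ or $n=4$. Also, for even $n\geq6$, Theorem~\ref{thm:main} attains three terms by using only five of the variables. If one insists on writing $P$ in $n/2$ conjugate pairs alone, our results show only that the minimum is three or four.

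\end{document}
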